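\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\qed}{\hfill$\Box$\vspace{.1in}}

\begin{document}
\title{Third and fourth order linear differential equations with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear differential equation of order three or four, in normal form, whose
coefficients are entire, of finite order and not all polynomials. If there is a basis of real
solutions having only real zeros, then the largest order of growth among the coefficients is one
of $1,3/2,2,5/2,\ldots$, and each of these values occurs. For such equations this answers a
question of Bergweiler, Eremenko and Rempe.
\end{abstract}

\section{Introduction}

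The notation of value distribution theory will be that of \cite{Hay}, with $\rho(f)$ the order of
$f$, and an entire function will be called real if it maps $\R$ into $\R$. The subject of this
paper is the equation
\begin{equation}
\label{de}
y^{(n)}+A_{n-2}(z)y^{(n-2)}+\ldots+A_0(z)y=0,\qquad \rho=\max_j\rho(A_j)<+\infty ,
\end{equation}
with entire $A_j$, in the case where some basis of solutions has only real zeros. Polynomial
coefficients must then be constant: this is due to Hellerstein, Shen and Williamson \cite{HSW} for
$n=2$, and to Br\"uggemann \cite{Bru} and Steinmetz \cite{Ste} in general.

For $n=2$ and transcendental $A_0$, the product of two solutions satisfies the differential
equation of Bank and Laine \cite{BL}. Bergweiler and Eremenko \cite{BE} showed that its zeros may
have finite exponent of convergence for any prescribed $\rho>1/2$. Real zeros are much more
restrictive. Langley \cite{La1,La2} found the sharp lower bounds $3/2$ and $3$ for the exponent of
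convergence of one-sided and two-sided sequences of real zeros, and Bergweiler, Eremenko and Rempe
then determined all possible orders.

\begin{thm}[\cite{BER}]
\label{thmBER}
Let $n=2$, let $A_0$ be transcendental, and suppose that (\ref{de}) has a basis of real solutions
with only real zeros. Then $\rho\in\{1,3/2,2,5/2,\ldots\}$, and all these values occur.
\end{thm}

The introduction to \cite{BER} asks how far the results of that paper extend to equations of
higher order. The following theorem settles this for Theorem \ref{thmBER} in the next two cases.

\begin{thm}
\label{main}
Let $n=3$ or $n=4$, and let at least one $A_j$ be transcendental. Suppose that (\ref{de}) has a
basis $f_1,\ldots,f_n$ of real solutions with only real zeros. Then
$$\rho\in\{1,3/2,2,5/2,\ldots\},$$
and $E=f_1\cdots f_n$ has order $\rho$. All these values occur, for both values of $n$.
\end{thm}

Nothing is assumed about regularity of growth, or about the relative frequency of the zeros of the
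$f_j$. The cases of $n\geq5$ and of non-real bases are not settled here. The restriction $n\leq4$
is used only once, in the last paragraph of the proof of Lemma \ref{lemnear}.

The Bank-Laine equation will be replaced by relations between the Wronskians of all subsets of the
basis. As in \cite{La2}, a lower bound for $\rho$ comes from applying Carleman's estimate to
subharmonic functions with disjoint supports, and this will be matched by an upper bound derived
from the argument of $\log E$. The functions concerned are scaling limits in the sense of Azarin
\cite{Az}. Limits of this kind for Wronskians and for coefficients of differential equations occur
in work of Eremenko and Zhang \cite{EZ} on holomorphic curves of finite lower order; the curve
$[f_1:\ldots:f_n]$ here has infinite order. Examples are given in Section \ref{examples}.

\section{Preliminaries}

Write $x=\re w$, let $H$ and $H^+$ be the right and upper half-planes, and let $\R_\pm$ be the open
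real half-axes. A \textit{closed sector} means a set $\eta\leq\arg z\leq\pi-\eta$ with $\eta>0$.
The letters $c,C$ denote positive constants which may change at each occurrence. The following
standard facts will be needed.

\medskip\noindent
\textbf{(P1)} \cite[pp.116-7]{Tsuji}, \cite[Chapter 8]{Hay2}. Let $0\leq v\leq1$ be subharmonic in
the unit disc. Let $\theta(s)$ be the angular measure of $\{v>0\}$ on $|z|=s$, with
$\theta(s)=\infty$ if $v>0$ on the whole circle. Then
$$
\max_{|z|\leq t}v\leq C\exp\left(-\pi\int_{2t}^{1/2}\frac{ds}{s\theta(s)}\right).
$$
This is at most $C\sqrt t$ if $v$ vanishes on a connected set joining $|z|\leq t$ to $|z|=1$
(Beurling's estimate). It also follows that two or more non-constant non-negative subharmonic
functions in $\C$, positive on disjoint sets and of orders at most $\rho_j$, satisfy
\begin{equation}
\label{dca}
\sum 1/\rho_j\leq2 .
\end{equation}
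Such functions will simply be called \textit{disjoint}.

\medskip\noindent
\textbf{(P2)} (The Ahlfors-Heins theorem; see \cite[Chapter 7]{Hay2}.) Let $v\geq0$ be
superharmonic on $H$, or subharmonic with a harmonic majorant. Then $v(tw)/t$ tends in
$L^1_{loc}(H)$ to a multiple of $x$ as $t\to+\infty$. If $v$ is subharmonic with $|v|\leq Cx$ on a
half-disc centred at $p\in\partial H$, then
$$
\frac2{\pi t}\int_{-\pi/2}^{\pi/2}v(p+te^{i\theta})\cos\theta\,d\theta
$$
decreases as $t$ decreases to $0$. Its limit $s$ will be called the \textit{slope} of $v$ at $p$,
and $v(p+tw)/t\to sx$ in $L^1_{loc}$ as $t\to0$. By monotonicity, lower bounds for slopes pass to
limits of functions with a common bound $Cx$.

\medskip\noindent
\textbf{(P3)} \cite{Az,Hor}. A sequence of subharmonic functions which is locally bounded above,
and does not tend to $-\infty$, has a subsequence $v_k$ converging in $L^1_{loc}$, together with its
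gradients, to a subharmonic $v$. Here $\limsup v_k(z_k)\leq v(z)$ whenever $z_k\to z$, and
$v_k(z_k)\to v(z)$ for suitable $z_k$. By Fubini's theorem a further subsequence converges
uniformly, with gradients converging in mean, on almost all circles about a given point. If
$v(z)>0$ then, by Wiener's criterion, $v$ has a positive lower bound on each of a set of small
circles about $z$ whose radii have positive measure.

\begin{lem}
\label{lemcont}
For each $A>1$ there exists $t>0$ with the following property. Let $v$ be subharmonic on
$\{w\in H:|w|<1\}$, with $0\leq v\leq Ax$ and with slope at least $1/A$ at every point of the
diameter. Then $v$ does not vanish on any continuum in $H$ joining $|w|\leq t^2$ to $|w|=1$.
\end{lem}
\textit{Proof.} Suppose that it does, and join the continuum to $0$ by a segment of length at most
$t^2$. The components $O_\pm$ of the rest of the half-disc which adjoin $\pm i(0,1)$ are distinct,
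and their angular measures have sum at most $\pi$. Apply (P1) to the restrictions of $(v-At^2)^+$
to $O_\pm$. The product of their maxima on $|w|\leq t$ is at most $CA^2t^4$, so that, say,
$v\leq CAt^2$ on $O_+\cap\{|w|\leq t\}$. The restriction of $v$ to $O_+$, extended by $0$, is
subharmonic on the half-disc of centre $it/2$ and radius $t/4$. Hence the slope at $it/2$ is at
most $CAt$, which is impossible for small $t$.
\qed

\section{Wronskians of subsets of the basis}

Let $f_1,\ldots,f_n$ be as in Theorem \ref{main}, for the time being with any $n\geq3$, and
normalise their Wronskian to be $1$. Set
$$
N=\{1,\ldots,n\},\quad \nu=n(n-1)/2,\quad L_j=f_j'/f_j,\quad L_{ab}=L_a-L_b .
$$
Gronwall's inequality and the lemma of the logarithmic derivative give
$m(r,f_j^{(k)}/f_j)=O(r^{\rho+\varepsilon})$ for each $\varepsilon>0$. Since
$1/E=\det(f_j^{(k)}/f_j)$, this yields
\begin{equation}
\label{m1E}
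m(r,1/E)=O(r^{\rho+\varepsilon}).
\end{equation}
By a theorem of Miles \cite{Mil}, an entire function $E$ of infinite order with real zeros satisfies
$m(r,1/E)\sim T(r,E)$ outside a set of logarithmic density zero. So, as in \cite{BER}, $E$ has
finite order. Let $\Pi_j$ be the canonical product over the zeros of $f_j$, including any power of
$z$, and put
$$
g_j=L_j-\Pi_j'/\Pi_j,\qquad g_{ab}=g_a-g_b,\qquad \Gamma=\Big(\sum_{a<b}|g_{ab}|^2\Big)^{1/2}.
$$
The $g_j$ are real entire functions of order at most $\rho$, and their sum is a polynomial. Some
$g_{ab}$ is transcendental, since otherwise every $f_j$ has finite order and every $A_j$ is a
polynomial \cite[Chapter 4]{Lai}. Cramer's rule gives
\begin{equation}
\label{cramer}
\rho\leq\max\{\rho(E),\ \max\rho(g_{ab})\}.
\end{equation}

For $I\subseteq N$ let $W_I$ be the Wronskian of the $f_j$ with $j\in I$, where $W_\emptyset=1$, and
let $V_I=W_I/\prod_{j\in I}f_j$. Then $V_I$ is a polynomial in the $L_{ab}$, $a,b\in I$, and their
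derivatives, and $V_N=1/E$. Write $Ia$ for $I\cup\{a\}$. The identity
$W(W_{Ia},W_{Ib})=\pm W_IW_{Iab}$ becomes
\begin{equation}
\label{Rdef}
\pm\frac{V_IV_{Iab}}{V_{Ia}V_{Ib}}=R_{I,a,b}:=L_{ab}+\frac{V_{Ia}'}{V_{Ia}}-\frac{V_{Ib}'}{V_{Ib}} .
\end{equation}
For a partition $\cC$ of $N$ into at least two blocks, write $ab|\cC$ if $a,b$ lie in different
blocks. A partition $\{I,N\setminus I\}$ will be called a \textit{cut}, and denoted by $I$. The
function $P_\cC=\prod_{I\in\cC}W_I=E\prod_{I\in\cC}V_I$ is entire of finite order, and telescoping
(\ref{Rdef}) gives
\begin{equation}
\label{prod}
1/P_\cC=\pm\prod_{ab|\cC}R_{I(a,b),a,b}
\end{equation}
for suitable sets $I(a,b)$. Each $R_{I,a,b}-g_{ab}$ is the logarithmic derivative of a meromorphic
function of finite order. So there exists $K_0$ such that, for large $z_0$ and $0<t\leq1$,
\begin{equation}
\label{good}
|R_{I,a,b}-g_{ab}|\leq|z_0|^{K_0}/t\quad\hbox{on $|z-z_0|=s$, for all $I,a,b$,}
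\end{equation}
for at least half of the $s\in[t/2,t]$.

\begin{lem}
\label{lemU}
For sufficiently large $K$ and $R$ the following hold, where
$$
U_\cC=\{z:\,|z|>R,\ |g_{ab}(z)|>|z|^K\hbox{ for all }ab|\cC\}.
$$
(i) If $|z_0|>R$ and $|g_{ab}(z_0)|\geq|z_0|^K$, then $|g_{ab}(z)/g_{ab}(z_0)-1|\leq1/2$ for
$|z-z_0|\leq|z_0|^{-K}$.\\
(ii) For a fixed choice of sign, $|P_\cC\prod_{ab|\cC}g_{ab}\pm1|\leq1/2$ on $U_\cC$.\\
(iii) The components of $U_\cC$ are simply connected.
\end{lem}
\textit{Proof.} Let $g_{ab}(z_1)=0$, with $r=|z_1|$ large, and let $m$ be a large constant. Consider
circles about $z_1$ given by (\ref{good}), with radii in $[r^{-m},1]$. On each of them $a$ is joined
to $b$ by a chain of pairs $cd$, each satisfying $|g_{cd}|<r^{K_0+m+1}$ somewhere on the circle.
Indeed, otherwise (\ref{prod}) gives a cut $I$ separating $a$ from $b$ with
$P_I\prod_{cd|I}g_{cd}=\pm1+o(1)$ on the circle, and hence at $z_1$, which is false.

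One chain serves for a set of radii of logarithmic measure at least $cm\log r$, with $c$ depending
only on $n$. For its pairs, (P1) shows that $\log^+(|g_{cd}|r^{-K_0-m-1})\leq Cr^{\rho+1-cm/2}\leq1$
for $|z-z_1|\leq r^{-m}/2$. Thus $|g_{ab}|\leq r^{K_0+m+2}$ on this disc.

Consequently, if $|g_{ab}(z_0)|\geq|z_0|^{K_0+m+3}$ then $g_{ab}$ has no zeros within
$|z_0|^{-m}/4$ of $z_0$. The Borel-Carath\'eodory inequality for $\log g_{ab}$ now gives the
conclusion of (i) on a disc of radius $|z_0|^{-K_1}$, for some $K_1>m$. Take $K>K_0+K_1+3$. Then
(ii) follows from (\ref{prod}) and (\ref{good}) on a circle in this disc, and the maximum principle.

By (ii), and since $P_\cC\not\equiv0$ and $R$ is large, no Jordan curve in $U_\cC$ surrounds $0$.
Inside such a curve the $g_{ab}$ with $ab|\cC$ have no zeros, again by (ii), and the minimum
principle for $g_{ab}/z^K$ gives (iii).
\qed

\begin{lem}
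\label{lemh}
If $R$ is large enough, there is a superharmonic function $\Phi=\log\Gamma+O(\log|z|)$ on a
neighbourhood of $G_1=\{z:|z|\geq2R,\ \Gamma(z)\geq|z|^{K+2}\}$. Moreover, for each cut $J$ and pair
$ab$ there is a continuous subharmonic function $h_{J,ab}$ on $\C$, symmetric about $\R$ and
vanishing off $U_J$, such that
\begin{equation}
\label{hest}
0\leq h_{J,ab}\leq\tfrac12\log^+|g_{ab}|,\qquad
h_{J,ab}\geq\tfrac12\log|g_{ab}|-\sum_{cd|J}\log\frac{\Gamma}{|g_{cd}|}-O(\log|z|).
\end{equation}
In particular $\max_Jh_{J,ab}\geq\frac12\log|g_{ab}|-O(\log|z|)$.
\end{lem}
\textit{Proof.} Let $G_0=\{z:|z|>R,\ \Gamma>|z|^{K+1}\}$, with hyperbolic density $\lambda$. We claim
that for large $R$ the Fubini-Study derivative of the projective curve $[g_{ab}]$ is $O(\lambda)$ on
$G_0$. If not, the Zalcman-Brody rescaling lemma \cite{Bro} gives $R_k\to\infty$ and holomorphic
maps $\phi_k$, from discs exhausting $\C$ into $G_0\cap\{|z|>R_k\}$, such that
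$[g_{ab}\circ\phi_k]$ tends to a non-constant entire curve $[F_{ab}]$, with
$F_{ab}+F_{bc}=F_{ac}$.

Suppose that $F_{ab}$ has an isolated zero, and let $I=\{c:F_{ac}\equiv0\}$. For large $k$ a small
circle about this zero is mapped by $\phi_k$ into $U_I$. By Lemma \ref{lemU}(ii),
$g_{ab}\circ\phi_k$ has no zeros inside the circle, contradicting Hurwitz's theorem. So each
$F_{ab}$ vanishes identically or nowhere. Picard's theorem then makes $F_{ab}/F_{ac}$ constant
whenever neither term is $0$, and so the curve is constant. This proves the claim.

Since $\Delta\log\lambda=\lambda^2$, the function $\Phi=\log\Gamma-C\log\lambda$ is superharmonic on
$G_0$. Near $G_1$ we have $|\log\lambda|=O(\log|z|)$, by Lemma \ref{lemU}(i) and comparison with
$\{|z|>R\}$. For large $C'$ the subharmonic function
$$
\tfrac12\log|g_{ab}|+\sum_{cd|J}(\log|g_{cd}|-\Phi)-C'\log|z|
$$
is negative on $\partial G_1$ and on $G_1\setminus U_J$. Let $h_{J,ab}$ be its positive part on
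$G_1$, and $0$ elsewhere. Finally, at each point some cut $J$ has $|g_{cd}|\geq\Gamma/C$ for all
$cd|J$, since the pairs violating this inequality cannot connect $N$.
\qed

\section{Limit systems}

Suppose that $r_k\to\infty$ and $T_k/\log r_k\to\infty$, and that for some $p$
$$
\limsup_{k\to\infty}\,T_k^{-1}\max_{|z|\leq tr_k}\log(|E|+\Gamma)\leq Ct^p\quad\hbox{for }t\geq1.
$$
Apply (P3) and Jensen's formula to the entire functions $E$, $EV_I$ and $g_{ab}$. Along a
subsequence there exist $L^1_{loc}$ limits
$$
u=\lim\frac{\log|E(r_kz)|}{T_k},\quad v_I=\lim\frac{\log|V_I(r_kz)|}{T_k},\quad
\alpha_{ab}=\lim\frac{\log^+|g_{ab}(r_kz)|}{T_k},
$$
which will be called a \textit{limit system}. The functions $u$, $u+v_I$, $\alpha_{ab}$ and
$$
\alpha=\max\alpha_{ab},\qquad S=\sum_{a<b}\alpha_{ab},\qquad D_\cC=u+\sum_{I\in\cC}v_I
$$
are subharmonic on $\C$, the last being the limit associated with $P_\cC$, and $u(0)\geq0$,
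$D_\cC(0)\geq0$. Because the $f_j$ have only real zeros, $u=-v_N$ is harmonic and every $v_I$ is
subharmonic off $\R$. By (\ref{Rdef}), almost everywhere,
\begin{equation}
\label{rel}
\begin{gathered}
\alpha_{ab}\leq\max\{\alpha_{ac},\alpha_{cb}\},\qquad v_I=0\quad\hbox{if }|I|\leq1,\\
v_{Iab}+v_I-v_{Ia}-v_{Ib}\leq\alpha_{ab},\quad\hbox{with equality where }\alpha_{ab}>0 .
\end{gathered}
\end{equation}
Put $e_I=\sum_{a,b\in I,\,a<b}\alpha_{ab}-v_I$. Then $e_I$ is supermodular in $I$ by (\ref{rel}), so
that
\begin{equation}
\label{mono}
0\leq e_I\leq e_J\leq e_N=u+S\quad\hbox{for }I\subseteq J .
\end{equation}
For disjoint $I,J$ the quantity $e_{I\cup J}-e_I-e_J$ is non-negative, increases with $I$ and $J$,
and vanishes where $\alpha_{ab}>0$ for all $a\in I$, $b\in J$. Note that an inequality between
subharmonic functions holds everywhere if it holds almost everywhere.

\begin{lem}
\label{lemtract}
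The function $\alpha$ is continuous, with $\alpha(0)=0$, and $\{\alpha>0\}$ has finitely many
components, all unbounded. On each component $\Omega$, to be called a tract, $\alpha$ is harmonic
and $T_k^{-1}\log\Gamma(r_kz)\to\alpha$ locally uniformly. There is a cut $I$ such that, on $\Omega$,
$$
\alpha_{ab}=\alpha\quad\hbox{for all }ab|I,\qquad D_I=-|I|(n-|I|)\alpha ,
$$
and each compact subset of $\Omega$ lies in $r_k^{-1}U_I$ for large $k$, for any such cut.
\end{lem}
\textit{Proof.} Let $\alpha(z_0)>0$, and take $z_k\to z_0$ with
$T_k^{-1}\log\Gamma(r_kz_k)\to\alpha(z_0)$. Along a subsequence one cut $I$ has
$|g_{ab}|\geq\Gamma/C$ at $r_kz_k$ for all $ab|I$, and so $h_{I,ab}(r_kz_k)\geq cT_k$. By Lemma
\ref{lemU}(iii) and Beurling's estimate, a fixed disc about $z_0$ lies in $r_k^{-1}U_I$; in
particular $z_0\neq0$. On this disc Harnack's theorem applies to the $\log|g_{ab}|$ with $ab|I$,
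and so their limits are positive and harmonic, with $\alpha_{ab}(z_0)=\alpha(z_0)$. Lemma
\ref{lemh} shows that $\alpha$ is superharmonic there, hence harmonic.

Thus $\{\alpha>0\}$ is open and $\alpha$ is continuous. The maximum principle gives
$\alpha_{ab}=\alpha$ on all of $\Omega$ for $ab|I$, and (\ref{rel}) gives the formula for $D_I$.
The last assertion follows from (\ref{hest}) and Beurling's estimate as before, and it implies the
uniform convergence. The number of tracts is finite by (\ref{dca}).
\qed

The next lemma compares the two sides of a straight boundary of a tract.

\begin{lem}
\label{lemflux}
Let $\alpha_{ab}\geq0$ and $v_I$ be subharmonic near $w=0$ and satisfy (\ref{rel}). Suppose that
$u=-v_N=\kappa x$ with $\kappa\in\R$, that $\alpha=0$ for $x=0$, and that $\alpha\geq c|x|$ for
$x<0$. Then $\kappa>0$, and on the side $x>0$ every $D_I$ has slope at least $\kappa/\nu$ at $0$.
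\end{lem}
\textit{Proof.} The maximum principle gives $\alpha\leq C|x|$, and so $|v_I|\leq C|x|$ by
(\ref{mono}). Let $c_{ab}$, $d_I$ be the slopes of $\alpha_{ab}$, $e_I$ on the left, measured
against $|x|$, and let $c'_{ab}$, $d'_I$ be those on the right. By (P2) these numbers inherit the
relations (\ref{rel}). Write $c(I)$ for the sum of the $c_{ab}$ over pairs in $I$, and $c'(I)$
similarly. Since $v_I$ is subharmonic and $v_N$ is harmonic,
\begin{equation}
\label{flux}
d_I+d_I'\leq c(I)+c'(I),\quad\hbox{with equality for }I=N .
\end{equation}
Let $\cC$ and $\cC'$ be the sets of classes of the equivalence relations $c_{ab}=0$ and $c'_{ab}=0$.
Then $d$ is additive over $\cC$ and $d'$ over $\cC'$, and so
$$
c(N)+c'(N)=\sum_{I\in\cC}d_I+\sum_{I\in\cC'}d'_I\leq\sum_{I\in\cC}c'(I)+\sum_{I\in\cC'}c(I).
$$
Hence every pair with $c_{ab}>0$ lies in a class of $\cC'$. But the pairs for which $c_{ab}$ takes
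its maximum, which is positive, connect $N$, by the first inequality of (\ref{rel}). Therefore
$\cC'=\{N\}$, which gives $c'=0$, $d_N=0$ and $\kappa=d'_N=c(N)>0$. By (\ref{flux}) the slope of
$D_I$ is
$$
\kappa-d'_I-d'_{N\setminus I}\geq c(N)-c(I)-c(N\setminus I)\geq\max c_{ab}\geq\kappa/\nu .
$$
\qed

\begin{lem}
\label{lemzero}
If $u\equiv0$ in a limit system, then $\alpha\equiv0$.
\end{lem}
\textit{Proof.} Here all $v_I$ are subharmonic on $\C$, with $|v_I|\leq C\alpha$. Suppose that there
is a tract, and choose a point $z_0$ of its boundary which lies on the boundary of a disc in the
tract. Let $m_i(t)$ be the mean over $|z-z_0|=t$ of $\alpha$ restricted to the $i$th tract. The mean
value inequality for the function $D_I$ of that tract gives $m_i\leq C\sum_{j\neq i}m_j$, while (P1)
gives $m_im_j=O(t^2)$ for $i\neq j$. Hence every $m_i(t)$ is $O(t)$ as $t\to0$.

After a rotation, take limits of $\alpha_{ab}(z_0+tw)/t$ and $v_I(z_0+tw)/t$ as $t\to0$. These are
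$O(|w|)$ and satisfy (\ref{rel}), and for $x<0$ the new $\alpha$ is harmonic and at least $c|x|$, by
Hopf's lemma. Rescale again with $t\to+\infty$. By (P2), $\alpha$ becomes a positive multiple of
$|x|$ for $x<0$, and so it vanishes for $x=0$, because a half-plane is not thin at its boundary
points. This contradicts Lemma \ref{lemflux} with $\kappa=0$.
\qed

\begin{lem}
\label{lemgrowth}
If $T(r)\geq\max\{\log M(r,E),1\}$ is increasing and $T(2r)=O(T(r))$, then
$\log\Gamma(z)\leq CT(|z|)$ for large $z$. Moreover, $\rho(E)=\rho\geq1$.
\end{lem}
\textit{Proof.} Let $G(r)=\max_{|z|=r}\log\Gamma$, and choose $p>\rho$ with $T(tr)\leq Ct^pT(r)$ for
$t\geq1$. If $G(s_k)/T(s_k)\to\infty$, let $r_k$ maximise $G(r)r^{-p}$ on $[s_k,\infty)$ and put
$T_k=G(r_k)$. This gives a limit system with $u\equiv0$ and $\alpha\not\equiv0$, contradicting Lemma
\ref{lemzero}. Taking $T$ to be a power of $r$ and using (\ref{cramer}) now shows that
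$\rho\leq\sigma:=\rho(E)$.

Suppose that $\sigma>\max\{\rho,1\}$. A proximate order provides $r_k\to\infty$ such that, with
$T_k=\log M(r_k,E)$,
\begin{equation}
\label{peak}
T_k=r_k^{\sigma+o(1)},\qquad \limsup_{k\to\infty}T_k^{-1}\log M(tr_k,E)\leq t^\sigma\quad(t>0).
\end{equation}
By (\ref{m1E}) the corresponding $u\not\equiv0$ has $0\leq u\leq|z|^\sigma$, and this contradicts
Hopf's lemma at $0$ in $H^+$. So $\sigma\leq\max\{\rho,1\}$. Finally, some $h_{J,ab}$ is
non-constant, and by Lemma \ref{lemU}(ii) it is disjoint from $\log^+|P_J|$, which has order at most
$\sigma$. Thus $1/\rho+1/\max\{\rho,1\}\leq2$, and so $\rho\geq1$.
\qed

\section{Curves on which $|E|$ changes from small to large}

Assume from now on that $2\rho$ is not an integer, so that $\rho>1$, and let $d$ be the even integer
with $d<\rho<d+2$. Hadamard's theorem gives a factorisation of Levin-Ostrovskii type,
$$
\frac{E'(z)}{E(z)}=z^d\left(\psi(z)+O(1/z)\right),\qquad
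\psi(z)=c_0+\sum t^{-d}\left(\frac1{z-t}+\frac1t\right),\quad c_0\in\R ,
$$
with summation over the non-zero zeros of $E$. Here $\im\psi<0$ on $H^+$, and
$r|\psi(ir)|\to\infty$ because $\sum t^{-d}=\infty$. Put $T(r)=\log M(r,E)$ and
$\tau(r)=r^{d+1}|\psi(ir)|$. The Schwarz-Pick lemma gives
$$
t^d\leq\frac{\tau(tr)}{\tau(r)}\leq t^{d+2}\quad(t\geq1),\qquad
\left|\frac{E'}{E}(re^{i\theta})\right|\leq\frac{C\tau(r)}{r|\sin\theta|}.
$$
The gradient estimate for the harmonic function $\log|E|$ gives $\tau=O(T)$. Integrating $E'/E$
along the imaginary axis and along circles then shows that $T(2r)=O(T(r))$, and that $T=O(\tau)$ if
$d\geq2$.

By Lemma \ref{lemgrowth}, every sequence $r_k\to\infty$ therefore has a subsequence giving a limit
system with $T_k=T(r_k)$, in which $\max_{|z|\leq1}u=1$. Only these systems, and constant multiples
of them, will be used. Fix one of them for which (\ref{peak}) holds, and call it the \textit{peak
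system}. In it $u(0)=0$, $u\leq|z|^\rho$ and $\alpha\leq C|z|^\rho$.

In any limit system $2\partial u=z^d\psi_0$ on $H^+$, where $\im\psi_0\leq0$. In the peak system,
and in all systems if $T(r/A)\leq T(r)/2$ for some $A$ and all large $r$, we have
\begin{equation}
\label{arg}
u=\re\zeta_0,\quad \zeta_0(z)=z^{d+1}\int_0^1s^d\psi_0(sz)\,ds\neq0,\quad
(d+1)\theta-\pi\leq\arg\zeta_0(re^{i\theta})\leq(d+1)\theta .
\end{equation}
The derivative of $\int_\eta^{\pi-\eta}\log|\zeta_0(se^{i\theta})|\,d\theta$ with respect to
$\log s$ is the difference of the values of $\arg\zeta_0$ at the ends of the arc. Since
$\zeta_0=O(|z|^\rho)$ in closed sectors in the peak system, the following holds for that system. If,
for each small $\eta>0$,
\begin{equation}
\label{beta}
\liminf_{s\to0}\arg\zeta_0(se^{i\eta})\geq-\beta_+,\qquad
\limsup_{s\to0}\arg\zeta_0(se^{i(\pi-\eta)})\leq d\pi+\beta_-,
\end{equation}
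then
\begin{equation}
\label{upper}
\rho\leq d+(\beta_++\beta_-)/\pi .
\end{equation}
By (\ref{arg}), either of $\beta_\pm$ may always be taken to be $\pi$.

The next two lemmas are needed only when $d=0$.

\begin{lem}
\label{lemaxis}
Call a limit system visible if $\alpha\not\equiv0$ on $\R_+$.\\
(i) If $h_{J,ab}$ is unbounded on $\R_+$, then $U_J$ contains all large positive numbers, and
$\alpha_{ab}\not\equiv0$ in every visible system.\\
(ii) If a visible system exists, there are a partition $\cC_+$ and constants $c_{ab}\geq0$, positive
exactly when $ab|\cC_+$, with the following properties. In every visible system exactly one tract
$\Omega_+$ meets $\R_+$. Its intersection with $\R$ is an interval $(a_0,\infty)$ on which $\alpha$
increases, and
$$
\alpha_{ab}=c_{ab}\alpha,\quad D_{\cC_+}=-S\quad\hbox{on }\Omega_+,\qquad D_{\cC_+}\leq0\quad\hbox{on }\R_+.
$$
The same statements hold for $\R_-$.
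\end{lem}
\textit{Proof.} By (\ref{dca}), $h=h_{J,ab}$ vanishes on all but finitely many components of $U_J$.
So $h$ is unbounded on $U\cap\R_+$ for one component $U$. Since $U$ is symmetric and simply
connected, there is a conformal map $\phi:H\to U$ which is real on $\R_+$, with
$\phi(+\infty)=+\infty$. On $U$ the function $\log\Gamma$ has the positive harmonic majorant
$C+\sum_{cd|J}\log|g_{cd}|$. Hence (P2) gives $t^{-1}\log^+|g_{cd}(\phi(tw))|\to\lambda_{cd}x$ as
$t\to+\infty$, for all pairs $cd$.

The least harmonic majorant of $h\circ\phi$ is the Poisson integral of a measure on
$\partial H\cup\{\infty\}$, and this measure has finite support. To see this, cut off any $m$ points
of the support by disjoint crosscuts on which $\phi$ is bounded. Since $h\circ\phi$ has boundary
values $0$ almost everywhere, it is unbounded beyond each crosscut, and (\ref{dca}) bounds $m$. As
$h\circ\phi$ is unbounded at $+\infty$, there is an atom at $\infty$, and so $\lambda_{ab}>0$.

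Now let $\alpha(s)>0$ in some system, where $s>0$, and put $t_k=\phi^{-1}(r_ks)$. The harmonic
majorant gives $t_k\geq cT_k$, while $\lambda_{ab}>0$ and Koebe's theorem give $t_k\leq CT_k$. The
univalent functions $\phi(t_kw)/r_k$ omit $0$, and so a subsequence has a limit $\phi_0$ with
$\phi_0(1)=s$. This limit is non-constant, since $T_k^{-1}\log\Gamma(r_kz)$ converges uniformly near
$s$. Thus, for some $\kappa>0$ and all $cd$,
\begin{equation}
\label{linear}
\alpha_{cd}(\phi_0(w))=\kappa\lambda_{cd}x\quad\hbox{on }H ,
\end{equation}
which proves (i).

For (ii), let $J$ be the cut of a tract meeting $\R_+$ in one visible system, and let $ab|J$. Then
$h_{J,ab}$ is unbounded on $\R_+$ by (\ref{hest}). Put $c_{cd}=\lambda_{cd}/\lambda_{ab}$, so that
$c_{cd}\leq1$, with equality for $cd|J$. In any visible system, (\ref{linear}) and the maximum
principle show that $J$ is a cut as in Lemma \ref{lemtract} for the tract containing $s$. So compact
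subsets of this tract lie in $r_k^{-1}U$, and by Carath\'eodory's kernel theorem the tract is
$\phi_0(H)$. Since $\alpha\circ\phi_0$ is unbounded on $\R_+$, we have $\phi_0(+\infty)=+\infty$.
This gives all assertions but the last, with $\cC_+$ defined by the equivalence relation $c_{cd}=0$.

By (P3), every sequence $t\to+\infty$ has a subsequence along which $\phi(tw)$ maps some circle about
$1$ into $U_{\cC_+}$. Lemma \ref{lemU} then shows that all large positive numbers lie in $U_{\cC_+}$,
where $|P_{\cC_+}|\leq1$. Beurling's estimate gives $D_{\cC_+}\leq0$ on $\R_+$.
\qed

\begin{lem}
\label{lemsmall}
Let $d=0$. After replacing $z$ by $-z$ if necessary, there exists $\kappa>0$ such that in every limit
system $u(0)=0$ and $\R_+$ lies in a tract on which $u=-\kappa\alpha$, with $u$ decreasing on $\R_+$.
\end{lem}
\textit{Proof.} Work first in the peak system. Since $\im\psi_0\leq0$, the function $u$ increases
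with $|\im z|$. If $\alpha=0$ on $\R_\pm$ then $u\geq0$ on the adjacent quadrants by (\ref{mono}),
and so we may take $\beta_\pm=\pi/2$. As $\rho>1$, (\ref{upper}) allows us to assume that a tract
$\Omega_+$ meets $\R_+$. Put $X_+=D_{\cC_+}-u$. Observe also that, by Hopf's lemma, a non-positive
subharmonic function on $H^+$ which is at least $-C|z|^\rho$ vanishes identically.

Suppose that a tract $\Omega_-$ meets $\R_-$, and define $X_-$ likewise. Other tracts would come in
conjugate pairs, so there are none, by (\ref{dca}) and because $\rho<2$. The function $Y=u+X_++X_-$
is subharmonic off $\R$, and $Y\geq-C|z|^\rho$. On $\Omega_+$ we have $X_-\leq S-\alpha$ by
(\ref{mono}), and so $Y\leq-\alpha$; the same holds on $\Omega_-$. Moreover $Y\leq D_{\cC_\pm}+S$,
and these upper semicontinuous functions are non-positive on $\R_\pm\cup\{0\}$ respectively. By the
observation $Y$ is positive somewhere. So the restrictions of $Y^+$ to the two half-planes and of
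$\alpha$ to $\Omega_\pm$ are four disjoint functions, contradicting $\rho<2$.

Hence $\alpha=0$ on $\R_-$, and (\ref{upper}) gives $\rho<3/2$. Thus there are never three disjoint
functions of order at most $\rho$, and $\Omega_+$ is the only tract. Then $X_+\leq0$, and so
$X_+\equiv0$ and $u=D_{\cC_+}$. Consequently $u+S=0$ on $\Omega_+\cup\R_+$, and every $D_J$ is negative
on $\Omega_+$ and non-positive on $\R_+$.

We next show that $g_{ab}$ is a polynomial if $a,b$ lie in the same block of $\cC_+$. Otherwise some
$h=h_{J,ab}$ is non-constant. Since $h$ is disjoint from $\log^+|P_J|$, each set $\{h>t\}$ is
connected, and so meets $\R$ by symmetry. As $\alpha_{ab}\equiv0$, Lemma \ref{lemaxis}(i) shows that
$h$ is bounded on $\R_+$, hence unbounded on $\R_-$, and then that $D_J\leq0$ on $\R_-$. But $D_J$ is
non-constant, and so the restrictions of $D_J^+$ to the two half-planes, together with $\alpha$, are
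three disjoint functions. This is a contradiction.

It follows that $F=\prod_{I\in\cC_+}V_I$ has polynomial growth for $\im z\geq1$, so that
$r^{-1}\log|F(rz)|$ is bounded in $L^1_{loc}(H^+)$. Let $I$ be the cut of $\Omega_+$, let $ab|I$, and
put $p_1=h_{I,ab}$ and $p_2=\log^+(|P_I|/C)$, with $C$ large. By the monotonicity formula of Alt,
Caffarelli and Friedman \cite{ACF},
$$
r^{-4}\int_{|z|<r}|\nabla p_1|^2\int_{|z|<r}|\nabla p_2|^2
$$
is non-decreasing. It is $O(T(r)^4r^{-4})$ by Caccioppoli's inequality. At a fixed multiple of $r_k$
it is at least $cT_k^4r_k^{-4}$, since both $p_j$ have non-constant limits in the peak system, and this
tends to infinity. Hence $T(r)/r\to\infty$, and so $u=D_{\cC_+}$ in \textit{every} limit system.

In each visible system we now have $u=-\kappa\alpha$ on $\Omega_+$, where $\kappa=\sum c_{ab}$, and
$u=0$ on $[0,a_0]$. There exists $\delta>0$ such that $a_0\leq1/2$ implies $\alpha(1)\geq2\delta$.
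Otherwise a limit of such functions $u$ would be symmetric and harmonic off $(-\infty,1/2]$ and would
vanish on $(1/2,1)$, hence identically, contrary to the normalisation. Put
$m(r)=\log\Gamma(r)/T(r)$. By compactness and Lemma \ref{lemtract}, $m(r/2)\geq\delta$ implies
$m(r)\geq\delta$ when $r$ is large. The peak system supplies arbitrarily large $r$ with
$m(r)\geq\delta$. So $m(2^jr_0)\geq\delta$ for some $r_0$ and all $j\geq0$, and every system is
visible with $a_0=0$.
\qed

Return to general $d$. Every limit system now has $u(0)=0$, and so by compactness
$T(r/A)\leq T(r)/2$ for some $A$ and all large $r$. Define, on $H^+$,
$$
\zeta(z)=\log E(z)+K_2\log z ,
$$
with $K_2$ a large constant. In every limit system $\zeta(r_kz)/T_k\to\zeta_0(z)$, and neither
$\zeta_0$ nor $\zeta_0'$ has zeros. Hence $|\zeta|$, $|z\zeta'|$ and $T(|z|)$ are comparable in closed
sectors, and $\arg\zeta$ satisfies the bounds in (\ref{arg}) there up to $o(1)$. If $d=0$ then
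$\psi_0\leq0$ on $\R_+$, which gives $\arg\psi_0\leq\theta-\pi$ and the additional bound
$\arg\zeta_0\leq2\theta-\pi$.

These bounds on the edges of a suitable closed sector show that $\log\zeta$ is a proper local
homeomorphism over the half-strip corresponding to $|\zeta|>R_1$ and
$$
\pi/8<\arg\zeta<d\pi-\pi/8\quad(d\geq2),\qquad -7\pi/8<\arg\zeta<-\pi/8\quad(d=0),
$$
where $R_1$ is large. So $\zeta$ has a univalent inverse branch on this sector of the logarithmic
surface, with values in the closed sector. Its rescalings converge to inverse branches of $\zeta_0$,
and we use $\zeta$ and $\zeta_0$ as coordinates by means of these branches. The images of the rays on
which $\re\zeta$, or $\re\zeta_0$, vanishes will be called \textit{barriers}. There are $d$ of them if
$d\geq2$, and one if $d=0$.

\begin{lem}
\label{lembarrier}
In every limit system $\alpha=0$ on the barriers.
\end{lem}
\textit{Proof.} Let $d\geq2$. Each barrier borders a complete half-plane $\re\zeta<-R_1$, up to a
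bounded $\zeta$-distance, and on this half-plane $|E|\leq|z|^{-K_2}$. Apply (\ref{prod}), for the
partition into single points, at a nearby point given by (\ref{good}). Lemma \ref{lemU}(i) then shows
that the half-plane lies in $G_1$ if $K_2$ is large. So $\Phi+C\log|z|$ is positive and superharmonic
on it, and by (P2) $\alpha$ is a multiple of $\re\zeta_0$ on the limiting half-plane.

Let $d=0$. A point with $\arg\zeta_0<-\pi/2$ lies in the first quadrant by (\ref{arg}), and $u<0$ on
the vertical segment joining it to $\R_+$. So it belongs to the tract of Lemma \ref{lemsmall}, on
which $\alpha=-u/\kappa$. In both cases the conclusion follows by continuity.
\qed

By Lemmas \ref{lemflux} and \ref{lembarrier}, near a barrier we have $|v_I|\leq C|\re\zeta_0|$, and on
the side $\re\zeta_0>0$ each $D_I$ has slope at least $1/\nu$ at every point. The constants do not
depend on the limit system.

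\begin{lem}
\label{lemnear}
Let $n\leq4$. There exist $\delta,C>0$ such that, next to each barrier and for each
$\varepsilon\in(0,\delta)$, all pairs satisfy
$$
|L_{ab}(z)|\leq C|\zeta'(z)|\quad\hbox{for}\quad \varepsilon|\zeta|\leq\re\zeta\leq\delta|\zeta|,\quad
|\zeta|\geq R(\varepsilon).
$$
\end{lem}
\textit{Proof.} A tract is unbounded, meets no barrier, and has some $D_I$ negative on it. Lemma
\ref{lemcont}, applied to $D_I^+$, therefore gives $\delta_0>0$ such that $\alpha=0$ for
$0<\re\zeta_0<\delta_0|\zeta_0|$ in every limit system.

Suppose that the lemma is false. For each $m$ there are then $\varepsilon_m>0$ and points tending to
infinity at which $\varepsilon_m\leq\re\zeta/|\zeta|\leq1/m$ and $\max|L_{ab}/\zeta'|>m$. Pass to a
limit system along these points, and magnify so that the limit point becomes $1$ and the barrier
lies on $\partial H$. Now let $m\to\infty$ and take a diagonal sequence. This gives coordinates
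$w=(\zeta-iy_m)/s_m$ in which the functions $s_m^{-1}\log|V_I|$ converge on $H$ to subharmonic functions
$v_I$. These satisfy (\ref{rel}) with $\alpha=0$ and $v_N=-x$, and each
$D_I=x+v_I+v_{N\setminus I}$ has $0\leq D_I\leq x$ and slope at least $1/\nu$ everywhere on
$\partial H$. Further, the holomorphic functions $\ell_{ab}=L_{ab}/\zeta'$ have
$\max|\ell_{ab}(w_m)|\to\infty$, where $w_m\to1$.

However the indices are labelled, there is a $b$ with $\ell_{1b}(w_m)\to\infty$ along a subsequence.
By the maximum principle $|\ell_{1b}|\geq|\ell_{1b}(w_m)|$ on continua which start at $w_m$ and leave
any given compact subset of $H$. Let $\gamma\subseteq H$ be a Hausdorff limit of these.

\textit{At each $w\in\gamma$ some cut $I$ separating $1$ from $b$ has $D_I(w)=0$.} If not, (P3)
gives a subsequence and a small circle about $w$ on which all these $|P_I|$ exceed $1$, and on which
the gradients of all the $s_m^{-1}\log|V_J|$ are bounded in mean. By (\ref{prod}), at each point of the
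circle $1$ is joined to $b$ by a chain of pairs $cd$ with $|R_{J,c,d}|\leq1$ for some $J$. Since
$|\zeta'|\geq c$, (\ref{Rdef}) shows that $\ell_{1b}$ is bounded in mean on the circle, and hence
bounded near $w$. This is a contradiction.

Each $v_J$ is subharmonic and non-positive, and so is either identically $0$ or everywhere negative.
Consider the minimal sets $J$ with $v_J<0$; these have at least two elements, and one exists since
$v_N<0$. If $D_I(w)=0$ then $v_J(w)=v_{J\cap I}(w)+v_{J\setminus I}(w)$ for all $J$, so that the cut $I$
divides no minimal set. Since $n\leq4$, either at most one cut has this property, or $n=4$ and the
only minimal set is, say, $\{1,2\}$. In the second case the possible cuts are $\{3\}$, $\{4\}$ and
$\{3,4\}$. If $D_{\{3,4\}}(w)=0$, then $v_{\{1,2\}}(w)=-x$, because $v_{\{3,4\}}\equiv0$, and so
(\ref{mono}) gives $D_{\{3\}}(w)=D_{\{4\}}(w)=0$. In both cases, therefore, a single function $D_I$
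vanishes on all of $\gamma$. But $\gamma$ contains continua whose diameters are arbitrarily large
compared with their distances from $\partial H$, and this contradicts Lemma \ref{lemcont}.
\qed

\section{Proof of Theorem \ref{main}}

Let $n\leq4$, continue to assume that $2\rho$ is not an integer, and work in the peak system. The
barriers and their reflections in $\R$ are disjoint arcs from $0$ to $\infty$. Let $Z_\pm$ be the
complementary domains which contain $\R_\pm$.

\begin{lem}
\label{lemzone}
For $Z_-$, and also for $Z_+$ if $d\geq2$, there exists $k_\pm\in\{1,2,3\}$ such that:\\
(a) $Z_\pm$ supports one or more disjoint functions whose orders satisfy $\sum1/\rho_j\geq k_\pm/\rho$;\\
(b) the corresponding inequality of (\ref{beta}) holds with $\beta_\pm=(k_\pm-1)\pi/2$.
\end{lem}
\textit{Proof.} The two domains are treated in the same way, so consider $Z=Z_+$, which is bounded by
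the barrier $\Lambda$ on which $\arg\zeta_0=\pi/2$ and by its reflection. If $\alpha=0$ on $Z$ then
$u\geq0$ there, and so $|\arg\zeta_0|\leq\pi/2$ on $Z\cap H^+$ by continuity.

Before rescaling, let $G$ be the domain outside a large disc which lies between the curve
$\re\zeta=\delta|\zeta|/2$ of Lemma \ref{lemnear} and its reflection, and which contains all large
positive numbers. On these two curves $\Gamma\leq|z|^K$ for large $z$, since $K$ is large, and so all
the $h_{J,ab}$ vanish there.

\medskip
\textit{Case 1: $\Gamma$ is not polynomially bounded on $G$.} Then some $h_{J,ab}$ is unbounded on $G$.
If $Z$ contains a tract $\Omega$, we may and do take $J$ to be its cut, by (\ref{hest}). Now
$G\cap U_J$ contains an unbounded connected set, on which $|P_J|\leq1$. Its rescalings have a limit
joining $0$ to $\infty$ in $Z$, on which $D_J\leq0$ by Beurling's estimate. Moreover $D_J=0$ on
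$\partial Z$, with positive slope. So $D_J^+$ splits into at least two disjoint functions supported in
$Z$. If $\Omega$ exists, then $\alpha$ restricted to $\Omega$ is a third, and we take $k=3$. Otherwise
we take $k=2$.

\medskip
\textit{Case 2: $\Gamma$ is polynomially bounded on $G$.} Then $\alpha=0$ on $Z$. Let $n_t$ be the
residue of $L_{ab}$ at $t\in\R$, let $p$ be a large integer, and put
$$
F_r(z)=\sum_{|t|\leq r}\frac{n_t}{z-t}+\sum_{|t|>r}\frac{n_t(z/t)^p}{z-t},\qquad
\Theta_r(z)=\frac{T(r)}z\left(1+\frac zr\right)^{p+1}.
$$
The entire function $L_{ab}-F_r$ differs from $g_{ab}$ by a polynomial. By Lemma \ref{lemnear} and the
doubling property of $T$, its modulus is at most $C|\Theta_r|$ on $\partial G$, with $C$ independent of
$r$. The Phragm\'en-Lindel\"of principle gives the same bound on $G$.

Factorising (\ref{de}) into first order operators gives
$$
-2A_{n-2}=\sum_{j=1}^nb_j^2+2\sum_{j=1}^n(n-j)b_j',\qquad
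b_j=L_j+\frac{V'_{\{1,\ldots,j\}}}{V_{\{1,\ldots,j\}}}-\frac{V'_{\{1,\ldots,j-1\}}}{V_{\{1,\ldots,j-1\}}}.
$$
Use the bound just obtained, Lemma \ref{lemnear}, the relation $\sum L_j=E'/E$ and the Poisson-Jensen
formula. They show that, locally on $Z$, the function $r_kT_k^{-1}b_j(r_kz)$ is a bounded holomorphic
function plus $O(T_k)$ terms of the form $\pm T_k^{-1}(z-c)^{-1}$. A subsequence converges in
$L^1_{loc}$ to some $B_j$, while $r_k^2T_k^{-2}b_j'(r_kz)\to0$ in $L^{2/3}_{loc}$. So the holomorphic
functions $-2r_k^2T_k^{-2}A_{n-2}(r_kz)$ are bounded in $L^{1/2}_{loc}(Z)$, and they converge locally
uniformly to a holomorphic function $q$, equal to $\sum B_j^2$ almost everywhere.

Next to $\Lambda$ use the coordinate $w=\zeta_0$, and let $\ell_j$ be the limit of $L_j/\zeta'$. The
$\ell_j$ are bounded by Lemma \ref{lemnear}, and $\sum\ell_j=1$. Since $|v_I|\leq Cx$, the gradients of
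the $v_I$ have bounded means over discs of centre $w$ and radius $x/2$. Hence
$\widetilde q=q/(\zeta_0')^2$ is bounded there. In the rest of $Z$ the preceding estimates apply at each
scale $tr_k$, with constants independent of $t$, and so
\begin{equation}
\label{qbound}
|q(z)|\leq C|z|^{2\rho-2}\quad\hbox{on }Z .
\end{equation}

Take a point of $\Lambda$ at which the $\ell_j$ and $\widetilde q$ have non-tangential limits, and
magnify about it. By (P2) and (P3) each $2\partial_wv_J$ tends to a real constant, and each $D_I$ to a
positive multiple of $x$. By (\ref{prod}), at almost every point where $D_I>0$ there are a pair $ab|I$
and a set $J$ with
$$
\ell_a-\ell_b+2\partial_w(v_{Ja}-v_{Jb})=0 .
$$
Thus the pairs for which $\ell_a-\ell_b$ has a real limit connect $N$, and all the $\ell_j$ have real
limits. So the limit of $\widetilde q$ is a sum of real squares, one of which is $\ell_1^2$. As the
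labelling is arbitrary, this limit is at least $n^{-2}$. By reflection, $\widetilde q$ extends
analytically across $\Lambda$, with $n^{-2}\leq\widetilde q\leq C$ on $\Lambda$.

Let $\xi$ map $Z$ conformally and symmetrically onto $H$, fixing $0$ and $\infty$, and write
$q\,dz^2=Q(\xi)\,d\xi^2$. Then $Q$ is positive on $\partial H\setminus\{0\}$, and extends by reflection
to $\C\setminus\{0\}$. By (\ref{qbound}) it is integrable near $0$, so that it has at worst a simple pole
there, and positivity shows that its order at $0$ is even. Koebe's theorem, (\ref{qbound}) and the mean
value inequality bound $|Q|$ by powers of $1+|\xi|$ and $1/|\re\xi|$. Hence $Q$ is a polynomial.

Suppose that $Q(0)=0$, so that $Q$ has degree at least $2$. Let $s=\re\xi(z)$ be large. The integral of
$|Q|$ over the disc of centre $\xi(z)$ and radius $s/2$ is at least $cs^4$. By Koebe's theorem the
preimage of this disc has modulus at most $C|z|$, and so (\ref{qbound}) bounds the integral by
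$C|z|^{2\rho}$. Thus $\re\xi$, extended by $0$, is subharmonic of order at most $\rho/2$, and we take
$k=2$.

Suppose finally that $Q(0)\neq0$. As a function of $\xi$, the non-negative subharmonic function $u$
vanishes on $\partial H$, and so $u\leq C\re\xi$ near $0$. Its normal derivative
$(Q/\widetilde q)^{1/2}$ is bounded below near $0$. By (P2), $u(t\xi)/t\to c\,\re\xi$ as $t\to0$, with
$c>0$. It follows that $\arg\zeta_0-\arg\xi\to0$ as $\xi\to0$ in closed subsectors of the first
quadrant. For small $\eta$, the hyperbolic distance in $Z$ from points of the ray $\arg z=\eta$ to $\R_+$
is bounded above and below, and so the ray corresponds to a curve in such a subsector. Hence (b) holds
with $k=1$, and the restriction of $u$ to $Z$ gives (a).
\qed

If $d\geq2$ there are $2d-2$ complementary domains other than $Z_\pm$, and the restriction of $|u|$ to
each of them is subharmonic on $\C$. If $d=0$ then $Z_+$ supports the restriction of $\alpha$ to the
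tract containing $\R_+$, and we set $k_+=3$. In both cases (\ref{dca}) and Lemma \ref{lemzone}(a) give
$$
2d-2+k_++k_-\leq2\rho .
$$
On the other hand, (\ref{upper}) and Lemma \ref{lemzone}(b) give $2\rho\leq2d+(k_+-1)+(k_--1)$. So
$2\rho$ is an integer, contrary to assumption. Together with Lemma \ref{lemgrowth}, this proves all of
Theorem \ref{main} except its last sentence.
\qed

\section{Examples}\label{examples}

Let $\rho\in\{1,3/2,2,\ldots\}$. Theorem \ref{thmBER} provides a transcendental entire function $A$ of
order $\rho$ such that $y''+Ay=0$ has a basis $y_1,y_2$ of real solutions with only real zeros. The
functions $y_1^2,\,y_1y_2,\,y_2^2$ form a basis for
$$
y'''+4Ay'+2A'y=0,
$$
and $y_1^3,\,y_1^2y_2,\,y_1y_2^2,\,y_2^3$ form a basis for
$$
y^{(4)}+10Ay''+10A'y'+(3A''+9A^2)y=0 .
$$
Both equations have largest coefficient order $\rho$, which completes the proof of Theorem \ref{main}.

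Not every basis covered by the theorem arises in this way. The zero-free functions
$$
f_1=\exp(e^z-4z/3),\qquad f_2=\exp(-e^z-4z/3),\qquad f_3=\exp(-z/3)
$$
have constant Wronskian, and so solve an equation (\ref{de}) with $n=3$ and $\rho=1$, but they satisfy no
homogeneous quadratic relation with constant coefficients.

\end{document}
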